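\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}{Question}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\perm}[2]{\begin{pmatrix}#1\\#2\end{pmatrix}}
\newcommand{\via}[1]{\overset{#1}{\sim}}

\begin{document}
\title[Uniquely ergodic IETs are path-connected]
{A short proof that the set of uniquely ergodic IETs is path-connected}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:intro}
An interval exchange transformation (\emph{IET}) cuts an interval into
$n$ pieces and reassembles them by translations, in an order given by a
permutation $\pi$. For fixed $\pi$, the IETs of unit length are
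parametrized by the simplex
\[ \Delta=\{(\lambda_1,\dots,\lambda_n):\ \lambda_i\geq 0,\
   \lambda_1+\dots+\lambda_n=1\}. \]
Let $U_\pi\subset\Delta$ be the set of parameters whose IET is uniquely
ergodic. In the sense of measure this set is as large as it can be:

\begin{thm*}[Masur \cite{M82}, Veech \cite{V82}]
If $\pi$ is irreducible, then $U_\pi$ has full measure in $\Delta$.
\end{thm*}

Its complement is nevertheless dense, since it contains all rational
points. The purpose of this article is to give a short proof of the
following theorem.

\begin{thm}[Chaika--Hensel \cite{CH14}]\label{thm:main}
For every non-degenerate permutation $\pi$ on $n\geq4$ symbols, $U_\pi$
is path-connected.
\end{thm}

Non-degenerate permutations \cite[Definition~2.2]{CH14} are understood
to be irreducible. The only other thing we need to know about them is
that $\pi(j+1)\neq\pi(j)+1$ for all $j$.

Call a permutation \emph{toral} if it rearranges three consecutive blocks
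of symbols $XYZ$ into the order $ZYX$, where $Y$ may be empty but $X$ and
$Z$ may not. If $n\geq4$, one of the blocks contains two adjacent
symbols, so a toral permutation is degenerate. Theorem~\ref{thm:main} is
therefore contained in the following sharp statement, which is what we
prove.

\begin{thm}\label{thm:sharp}
Let $\pi$ be an irreducible permutation on $n\geq 2$ symbols. Then
$U_\pi$ is path-connected if and only if $\pi$ is not toral.
\end{thm}

As in \cite{CH14}, intervals of length zero are allowed. They have to be:
for $\pi=(4321)$ the second interval is fixed pointwise when
$\lambda_1=\lambda_3+\lambda_4$, so a path in $U_\pi$ can cross this
plane only where $\lambda_2=0$. Irreducibility is also needed. For
reducible $\pi$, the set $U_\pi$ is the union of the corresponding sets
for the irreducible blocks of $\pi$, and these lie in disjoint faces of
$\Delta$.

\subsection*{Outline of proof}
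A $3$-IET is a first return map of a rotation. Varying its lengths while
the rotation stays fixed gives a straight segment, and this segment lies
in $U_\pi$ if the rotation is irrational. All of our paths are assembled
from linear images of such segments.

The main step concerns $\pi=(4321)$. The two steps $L,R$ of the Euclidean
algorithm, acting on the rotations $v=(a,0,0,b)$, extend to linear maps
which send $U_\pi$ into itself. Writing $\sim$ for being joined by a path
in $U_\pi$, ten explicit segments show that
\[ Lv\sim L^2v,\qquad Rv\sim R^2v,\qquad LRv\sim RLv \]
whenever $a/b$ is irrational. It follows formally that the golden
rotation $g$ satisfies $g\sim Lg$ and $g\sim Rg$. We can then travel from
$g$ to any irrational rotation by following its continued fraction
expansion. For a general permutation, this connects all irrational
rotations on one edge of $\Delta$, and Rauzy induction leads from that
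edge to any point of $U_\pi$.

Several ingredients come from earlier work. The description of $3$-IETs
goes back to Katok and Stepin \cite{KS67}. The segments appear in
\cite[Lemma~9.4]{CH14}, where they are used to pass between faces of
$\Delta$ after the case $n=4$ has been settled. They amount to moving a
marked point on a torus, and moving marked points is also the source of
the paths of foliations in \cite{LS09} and \cite{CH19}. The reduction to
four intervals, and the idea of reaching a given IET by paths in its
nested Rauzy simplices, are taken from \cite[Sections~7 and~9]{CH14}.

What is new here is the three relations above and their use. They replace
the construction by repeated subdivision in \cite[Sections~3--8]{CH14},
together with its matrix estimates and its case-by-case verification of
building blocks. We also treat all IETs whose Rauzy induction stops by a
single induction on $n$. No result of \cite{CH14} is used. We rely only
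on the unique ergodicity of irrational rotations and on Veech's classical
description of invariant measures (Theorem~\ref{thm:veech}).

Section~\ref{sec:iets} contains the background, and
Section~\ref{sec:segments} introduces the segments. The main step is
carried out in Section~\ref{sec:four}, and Theorem~\ref{thm:sharp} is
deduced in Section~\ref{sec:general}.

\subsection*{Questions}
At a minimal IET which is not uniquely ergodic, the Rauzy simplices do
not shrink to a point. Our argument therefore does not settle the
following.

\begin{ques}[\cite{CH14}]
Does Theorem~\ref{thm:main} hold with minimality in place of unique
ergodicity?
\end{ques}

For uniquely ergodic foliations on closed surfaces of genus at least $5$,
local path-connectivity is proved in \cite{CH19}. This suggests

\begin{ques}
If $\pi$ is irreducible and not toral, is $U_\pi$ locally path-connected?
\end{ques}

\section{Interval Exchanges and Rauzy Moves}\label{sec:iets}
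The material in this section is standard; see \cite{V06} or \cite{Y10}.
We include short proofs because we need it for intervals of length zero
as well.

We write a permutation $\pi$ as two rows, each listing the same $n$
letters. It is \emph{irreducible} if there is no $0<k<n$ for which the
first $k$ places of the two rows hold the same set of letters. A
\emph{length vector} is a nonzero vector $\lambda=\sum_i\lambda_ie_i$,
indexed by the letters, with all $\lambda_i\geq0$. Put
$|\lambda|=\sum_i\lambda_i$. The IET $T_{\pi,\lambda}$ cuts
$[0,|\lambda|)$ into half-open intervals $I_i$ of lengths $\lambda_i$, in
the order of the top row, and translates them into the order of the
bottom row. It is \emph{uniquely ergodic} if it has exactly one invariant
Borel probability measure.

Scaling does not affect this property, so we let a length vector
$\lambda$ stand for the point $\lambda/|\lambda|$ of $\Delta$. In this
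way invertible non-negative matrices act continuously on $\Delta$. We
write $\lambda\sim\mu$, and say that $\lambda$ and $\mu$ are
\emph{joined}, if they lie in the same path component of $U_\pi$.

For a set $S$ of letters, let $\pi|S$ be obtained by deleting all other
letters from both rows. Deleting letters of length zero does not change
an IET. Hence $U_{\pi|S}$ is the intersection of $U_\pi$ with the face of
$\Delta$ spanned by $S$. If $S$ is the support of a point of $U_\pi$,
then $|S|\geq2$ and $\pi|S$ is irreducible, because otherwise the IET
would preserve a proper subinterval.

From now on $\pi$ is irreducible and $n\geq2$.

\begin{defin}
Let $A$ and $B$ be the first letters of the top and bottom rows of $\pi$;
they are distinct by irreducibility. The set of \emph{base rotations} is
\[ E_\pi=\{ae_A+be_B:\ a,b>0,\ a/b\notin\QQ\}. \]
\end{defin}

These IETs are irrational rotations, so $E_\pi\subset U_\pi$.

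\begin{lem}\label{lem:return}
Let $T$ be an IET whose domain is the disjoint union of intervals $J$ and
$K$, with $T(K)\subset J$. Then $T$ is uniquely ergodic if and only if
its first return map to $J$ is.
\end{lem}
\begin{proof}
The return time is $2$ on $T^{-1}K\subset J$ and $1$ on the rest of $J$.
Restriction to $J$ is thus a linear bijection between the finite
invariant measures of the two maps, with inverse
$\nu\mapsto\nu+T_*(\nu|_{T^{-1}K})$.
\end{proof}

\begin{defin}
Choose one of the last letters of the two rows of $\pi$ as the
\emph{winner} $w$, and call the other the \emph{loser} $l$. The
\emph{Rauzy move} $\pi\to\pi'$ takes $l$ from the end of the row in which
it is last, and reinserts it in that row immediately after $w$. The
\emph{matrix} $M$ of the move is given by $Me_l=e_l+e_w$ and $Me_i=e_i$
for $i\neq l$.
\end{defin}

A move changes nothing at or before the place of $w$ in either row. It
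therefore preserves $A$ and $B$. It also preserves irreducibility, since
a proper initial set common to both rows cannot contain $w$. Repeated
moves won by $w$ rotate the letters after $w$ cyclically, and so
eventually lead back to $\pi$.

\begin{lem}\label{lem:move}
Let $\pi\to\pi'$ be a Rauzy move with matrix $M$. A length vector
$\lambda'$ lies in $U_{\pi'}$ if and only if $M\lambda'$ lies in $U_\pi$.
In particular, $M$ sends paths in $U_{\pi'}$ to paths in $U_\pi$.
\end{lem}
\begin{proof}
Let $\lambda=M\lambda'$, $T=T_{\pi,\lambda}$, $J=[0,|\lambda'|)$ and
$K=[|\lambda'|,|\lambda|)$. The length of $K$ is
$\lambda_l\leq\lambda_w$. If $w$ ends the top row, then
$K=T(I_l)\subset I_w$, and $T^2$ carries $I_l$ to the right end of
$T(I_w)$. If $w$ ends the bottom row, then $K=I_l\subset T(I_w)$, and
$T^2$ carries the right end of $I_w$ to $T(I_l)$. In both cases
$T(K)\subset J$, and the first return map to $J$ is $T_{\pi',\lambda'}$.
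Apply Lemma~\ref{lem:return}.
\end{proof}

\emph{Rauzy induction} starts from $(\pi_0,\lambda^{(0)})=(\pi,\lambda)$.
If all entries of $\lambda^{(k)}$ are positive, let the longer of the two
last letters win (either one, in case of a tie), and subtract the length
of the loser from that of the winner. This gives a move
$\pi_k\to\pi_{k+1}$ with matrix $M_{k+1}$, and a length vector
$\lambda^{(k+1)}$ with $\lambda^{(k)}=M_{k+1}\lambda^{(k+1)}$. The
induction \emph{stops} when it reaches a vector with a zero entry, as it
does after any tie.

\begin{thm}[Veech \cite{V78,V82}; see {\cite[Section~8]{Y10}}]
\label{thm:veech}
Suppose that Rauzy induction of $(\pi,\lambda)$ never stops. Then
$\nu\mapsto(\nu(I_i))_i$ is a bijection from the set of invariant Borel
probability measures of $T_{\pi,\lambda}$ onto
$\bigcap_k M_1\cdots M_k\Delta$. In particular, this intersection is
$\{\lambda\}$ if $\lambda\in U_\pi$.
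\end{thm}

Finally, we record how paths will be concatenated (compare
\cite[Lemma~7.3]{CH14}).

\begin{lem}\label{lem:limit}
Let $C_0\supset C_1\supset\cdots$ be compact subsets of $\Delta$ whose
intersection is a single point $\lambda\in U_\pi$. Let $q_0,q_1,\dots$ be
points such that, for every $k$, there is a path from $q_k$ to $q_{k+1}$
in $U_\pi\cap C_k$. Then $q_0\sim\lambda$.
\end{lem}
\begin{proof}
Traverse the $k$-th path during $[1-2^{-k},1-2^{-k-1}]$, and send $1$ to
$\lambda$. By compactness, any neighborhood of $\lambda$ contains $C_k$
for all large $k$. This gives continuity at $1$.
\end{proof}

\section{Straight segments}\label{sec:segments}
In this section we show that every point of $U_\pi$ with at most three
nonzero entries is joined to a base rotation. We begin with the toral
permutations. In two-row notation these are
\begin{equation}\label{eq:toral}
 \pi=\perm{X&Y&Z}{Z&Y&X},
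\end{equation}
where $X,Y,Z$ are words and $X,Z$ are nonempty. The irreducible
permutations on two or three letters, namely $(21)$, $(231)$, $(312)$ and
$(321)$, are all toral.

\begin{lem}\label{lem:segment}
Let $\pi$ be as in \eqref{eq:toral}, and let $x,y,z$ be the total lengths
which $\lambda$ gives to $X,Y,Z$. Then $\lambda\in U_\pi$ if and only if
$a=x+y$ and $b=y+z$ are linearly independent over $\QQ$. In that case the
segment from $\lambda$ to the base rotation $ae_A+be_B$ lies in $U_\pi$.
\end{lem}
\begin{proof}
The IET translates the three blocks by $b$, $b-a$ and $-a$. Let $\rho$ be
the rotation of $[0,a+b)$ which adds $b$ on $[0,a)$ and subtracts $a$ on
$[a,a+b)$. Put $J=[0,x+y+z)$ and $K=[x+y+z,a+b)$. Then $\rho$ sends the
first and third blocks into $J$. It sends the middle block onto $K$, and
$K$ onto $[z,z+y)\subset J$. Hence $T_{\pi,\lambda}$ is the first return
map of $\rho$ to $J$, and the first claim follows from
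Lemma~\ref{lem:return}. The second holds because $a$ and $b$ are linear
in $\lambda$ and take the same values at both ends of the segment.
\end{proof}

\begin{lem}\label{lem:three}
Let $\pi$ be irreducible. If $\lambda\in U_\pi$ has at most three nonzero
entries, then it is joined to a point of $E_\pi$.
\end{lem}
\begin{proof}
The restriction of $\pi$ to the support of $\lambda$ is toral. By
Lemma~\ref{lem:segment} we may thus assume that the support is a pair
$(i,j)$, with $i$ before $j$ in the top row and after $j$ in the bottom
row. Let $P$ be the set of letters before $i$ in the top row, and $Q$ the
set of letters before $j$ in the bottom row. We induct on $|P|+|Q|$.

If $P=Q$, then both are empty by irreducibility, and $\lambda\in E_\pi$.
Suppose that there is a letter $k\in P\setminus Q$. Then $\pi|\{i,j,k\}$
has top row $k\,i\,j$, and its bottom row begins with $j$. It is
therefore irreducible, hence toral. Lemma~\ref{lem:segment} joins
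$\lambda$ to a point supported on the pair $(k,j)$, for which $P$ is
smaller and $Q$ is unchanged. Symmetrically, a letter $k\in Q\setminus P$
lets us pass to $(i,k)$, for which $Q$ is smaller and $P$ is unchanged.
\end{proof}

\section{Connecting rotations among $4$-IETs}\label{sec:four}
Throughout this section
\[ \pi=(4321)=\perm{1&2&3&4}{4&3&2&1}, \]
so that the base rotations are the vectors $(a,0,0,b)$ with $a,b>0$ and
$a/b\notin\QQ$. We prove

\begin{prop}\label{prop:four}
Any two base rotations of $(4321)$ are joined.
\end{prop}

Three consecutive moves won by the letter $1$ lead from $\pi$ back to
$\pi$, and so do three moves won by $4$. The corresponding products of
matrices are
\[ L\lambda=(|\lambda|,\lambda_2,\lambda_3,\lambda_4),\qquad
   R\lambda=(\lambda_1,\lambda_2,\lambda_3,|\lambda|). \]
Both send $E_\pi$ into itself. By Lemma~\ref{lem:move}, both send paths
in $U_\pi$ to paths in $U_\pi$.

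\begin{lem}\label{lem:relations}
For every $v\in E_\pi$ we have $Lv\sim L^2v$, $Rv\sim R^2v$ and
$LRv\sim RLv$.
\end{lem}
\begin{proof}
The restriction of $\pi$ to any three letters is $(321)$. In the
coordinates of any triangular face, Lemma~\ref{lem:segment} therefore
gives
\[ (x,y,z)\sim(x+y,\,0,\,y+z) \]
as soon as one of the two sides lies in $U_\pi$. Let $v=(a,0,0,b)$. We
apply this rule ten times, writing the face used above each step:
\begin{align*}
Lv=(a+b,0,0,b)&\via{124}(a,b,0,0)\via{123}(a+b,0,b,0)\\
  &\via{134}(a+2b,0,0,b)=L^2v,\\[4pt]
Rv=(a,0,0,a+b)&\via{134}(0,0,a,b)\via{234}(0,a,0,a+b)\\
  &\via{124}(a,0,0,2a+b)=R^2v,\\[4pt]
LRv=(2a+b,0,0,a+b)&\via{134}(a,0,a+b,0)\via{123}(0,a,b,0)\\
  &\via{234}(0,a+b,0,b)\\
  &\via{124}(a+b,0,0,a+2b)=RLv.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem:euclid}
For every $v\in E_\pi$ there are $N_1,N_2,\ldots\in\{L,R\}$ such that the
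products $W_k=N_1\cdots N_k$ satisfy $\bigcap_kW_k\Delta=\{v\}$.
\end{lem}
\begin{proof}
A base rotation $(a,0,0,b)$ equals $L(a-b,0,0,b)$ if $a>b$, and
$R(a,0,0,b-a)$ if $a<b$. Iterating, we obtain $N_1,N_2,\dots$ with
$v\in W_k\Delta$ for all $k$.

Let $\mu\in\bigcap_kW_k\Delta$, and write $\mu=W_k\mu^{(k)}$ with
$\mu^{(k)}$ an unnormalized length vector. Both $L$ and $R$ keep the two
middle entries of a vector, and increase its total length by at least
their sum. Thus $|\mu|\geq k(\mu_2+\mu_3)$ for all $k$. So the middle
entries of $\mu$, and of every $\mu^{(k)}$, vanish. Hence $\mu$ and $v$
both lie in the image under $W_k$ of the edge $[e_1,e_4]$ of $\Delta$.

On the span of $e_1$ and $e_4$, the map $W_k$ is a non-negative integer
matrix of determinant $1$, whose column sums $s,t$ satisfy $s+t\geq k+2$.
On the image of the edge, the first coordinate therefore varies by
$1/(st)$, which tends to $0$. It follows that $\mu=v$ in $\Delta$.
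\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
Let $\varphi=(1+\sqrt5)/2$ and $g=(\varphi,0,0,1)\in E_\pi$. Then
$LRg=\varphi^2g$, so $LRg=g$ as points of $\Delta$. By
Lemma~\ref{lem:relations}, and since $L$ preserves $\sim$,
\begin{align*}
 Lg&=L^2(Rg)\sim L(Rg)=g,\\
 Rg&=RL(Rg)\sim LR(Rg)=L(R^2g)\sim L(Rg)=g.
\end{align*}
Now let $v\in E_\pi$, take $W_k$ from Lemma~\ref{lem:euclid}, and let
$W_0$ be the identity. The image under $W_k$ of a path in $U_\pi$ from
$g$ to $N_{k+1}g$ is a path in $U_\pi\cap W_k\Delta$ from $W_kg$ to
$W_{k+1}g$. Lemma~\ref{lem:limit} gives $g\sim v$.
\end{proof}

\section{Passing to $n$-IETs}\label{sec:general}
Theorem~\ref{thm:sharp} will follow from two statements.

\begin{prop}\label{prop:base}
If $\pi$ is irreducible and not toral, then any two points of $E_\pi$ are
joined.
\end{prop}

\begin{prop}\label{prop:reach}
If $\pi$ is irreducible, then every point of $U_\pi$ is joined to a point
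of $E_\pi$.
\end{prop}

We first need two facts about Rauzy moves.

\begin{lem}\label{lem:nontoral}
If $\pi\to\pi'$ is a Rauzy move and $\pi$ is not toral, then neither is
$\pi'$.
\end{lem}
\begin{proof}
Further moves lead from $\pi'$ back to $\pi$, so it is enough to show
that moves send toral permutations to toral ones. Consider
\eqref{eq:toral}. By the symmetry between the rows, we may assume that
the last letter of $Z$ wins. Write $X=X'l$, where $l$ is the loser. The
move produces
\[ \perm{X'&lY&Z}{Z&lY&X'}. \]
This is toral. (If $X'$ is empty, use the three words $lY,\emptyset,Z$.)
\end{proof}

The second fact is Rauzy's lemma that every Rauzy class contains a
standard permutation \cite{R79}. We give the usual argument (see
\cite{V06}) in order to keep track of the losers.

\begin{lem}\label{lem:standard}
There is a sequence of Rauzy moves starting at $\pi$, none of which is
lost by $A$ or $B$, after which the top row ends with $B$ and the bottom
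row ends with $A$.
\end{lem}
\begin{proof}
Call one row the first and the other the second. Let $w$ be the last
letter of the first row, and $m$ its position in the second. Moves won by
$w$ leave the first row alone, and bring each letter after $w$ in the
second row to the last place in turn.

Suppose that $m>1$. Some letter after $w$ in the second row has position
less than $m$ in the first. Otherwise positions $m,\dots,n$ of the two
rows would hold the same letters, contrary to irreducibility. Let $w$ win
(possibly zero times) until such a letter $w'$ is last in the second row.
Each loser has position at least $m$ in both rows, so it is neither $A$
nor $B$. Now exchange the roles of the rows and replace $w$ by $w'$. This
decreases $m$.

We thus arrive at $m=1$, where $w$ is one of $A,B$. Let $w$ win until the
other one is last in the second row.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:base}]
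The moves of Lemma~\ref{lem:standard} lead to a permutation
\[ \pi'=\perm{A&Y&B}{B&Y'&A}. \]
It is not toral by Lemma~\ref{lem:nontoral}, so the words $Y$ and $Y'$
differ. Choose two letters $C,D$ which occur in them in opposite orders.
Then $\pi'|\{A,C,D,B\}$ is $(4321)$, and it has the same base rotations
as $\pi'$. By Proposition~\ref{prop:four}, any two points of $E_{\pi'}$
are joined in $U_{\pi'}$.

The product of the matrices of the moves sends these paths into $U_\pi$.
Since $A$ and $B$ never lose, it fixes $e_A$ and $e_B$, and hence every
point of $E_{\pi'}=E_\pi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reach}]
We induct on $n$. Lemma~\ref{lem:segment} covers the toral permutations,
and in particular the case $n\leq3$. So assume that $\pi$ is not toral.
Let $\lambda\in U_\pi$, and run Rauzy induction. By Lemma~\ref{lem:move}
we have $\lambda^{(k)}\in U_{\pi_k}$ at every stage.

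If $p\in E_{\pi_{k+1}}$, then $M_{k+1}p$ lies in $U_{\pi_k}$ and has at
most three nonzero entries. Lemma~\ref{lem:three} therefore shows that
\begin{equation}\label{eq:step}
 \text{every point of $M_{k+1}E_{\pi_{k+1}}$ is joined in $U_{\pi_k}$ to
 a point of $E_{\pi_k}$.}
\end{equation}

\smallskip
\textbf{Case 1:} The induction stops at some $\lambda^{(m)}$, $m\geq0$.
The support $S$ of $\lambda^{(m)}$ satisfies $2\leq|S|<n$, and $\pi_m|S$
is irreducible. By the inductive hypothesis for $\pi_m|S$, the point
$\lambda^{(m)}$ is joined in $U_{\pi_m}$ to a vector with two nonzero
entries. By Lemma~\ref{lem:three}, it is then joined to $E_{\pi_m}$.

If $\lambda^{(k+1)}$ is joined to $E_{\pi_{k+1}}$, then applying
$M_{k+1}$ to the path and using \eqref{eq:step} joins $\lambda^{(k)}$ to
$E_{\pi_k}$. After $m$ such steps, $\lambda$ is joined to $E_\pi$.

\smallskip
\textbf{Case 2:} The induction never stops. Put $W_k=M_1\cdots M_k$, with
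$W_0$ the identity. Then $\bigcap_kW_k\Delta=\{\lambda\}$ by
Theorem~\ref{thm:veech}. Choose any points $p_k\in E_{\pi_k}$. No $\pi_k$
is toral, by Lemma~\ref{lem:nontoral}. So Proposition~\ref{prop:base} and
\eqref{eq:step} give a path in $U_{\pi_k}$ from $p_k$ to
$M_{k+1}p_{k+1}$. Its image under $W_k$ is a path in
$U_\pi\cap W_k\Delta$ from $W_kp_k$ to $W_{k+1}p_{k+1}$. By
Lemma~\ref{lem:limit}, $p_0\sim\lambda$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sharp} and~\ref{thm:main}]
If $\pi$ is irreducible and not toral, then $U_\pi$ is path-connected by
Propositions~\ref{prop:base} and~\ref{prop:reach}. As noted in the
introduction, this includes every non-degenerate permutation on $n\geq4$
symbols.

If $\pi$ is toral, then by Lemma~\ref{lem:segment} the continuous
function $(x+y)/(x+2y+z)$ maps $U_\pi$ onto $(0,1)\setminus\QQ$. Hence
$U_\pi$ is not connected.
\end{proof}

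\begin{thebibliography}{CH19}
\bibitem[CH14]{CH14} Chaika, J; Hensel, S: \textit{The set of uniquely
ergodic IETs is path-connected.} arXiv:1405.0767 (2014).
\bibitem[CH19]{CH19} Chaika, J; Hensel, S: \textit{Path-connectivity of
the set of uniquely ergodic and cobounded foliations.} arXiv:1909.03668
(2019).
\bibitem[KS67]{KS67} Katok, A. B; Stepin, A. M: \textit{Approximations in
ergodic theory.} Uspehi Mat. Nauk 22 (1967), no. 5, 81--106.
\bibitem[LS09]{LS09} Leininger, C; Schleimer, S: \textit{Connectivity of
the space of ending laminations.} Duke Math. J. 150 (2009), no. 3,
533--575.
\bibitem[M82]{M82} Masur, H: \textit{Interval exchange transformations
and measured foliations.} Ann. of Math. (2) 115 (1982), no. 1, 169--200.
\bibitem[R79]{R79} Rauzy, G: \textit{\'Echanges d'intervalles et
transformations induites.} Acta Arith. 34 (1979), no. 4, 315--328.
\bibitem[V78]{V78} Veech, W: \textit{Interval exchange transformations.}
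J. Analyse Math. 33 (1978), 222--272.
\bibitem[V82]{V82} Veech, W: \textit{Gauss measures for transformations
on the space of interval exchange maps.} Ann. of Math. (2) 115 (1982),
no. 1, 201--242.
\bibitem[V06]{V06} Viana, M: \textit{Ergodic theory of interval exchange
maps.} Rev. Mat. Complut. 19 (2006), no. 1, 7--100.
\bibitem[Y10]{Y10} Yoccoz, J-C: \textit{Interval exchange maps and
translation surfaces.} Homogeneous flows, moduli spaces and arithmetic,
1--69, Clay Math. Proc. 10, Amer. Math. Soc., Providence, RI, 2010.
\end{thebibliography}
\end{document}
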